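\documentclass[paper=A4,oneside,pagesize]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Martin}{\operatorname{\mathsf{M}}}
\newcommand{\Kirch}{\widetilde{\Psi}}
\newcommand{\trans}{\mathcal{T}}
\newcommand{\PointCount}[1]{\llbracket #1\rrbracket_p}
\newcommand{\diag}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Martin and $c_2$ invariants from the star--mesh transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

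\begin{document}
\maketitle

\begin{abstract}
Panzer and Yeats proved that the $c_2$ invariant of a decompleted 4-regular
graph, at any prime, is a residue of a Martin invariant. This settled the
completion conjecture at primes. We give a short proof of their theorem. We read
off the Martin recursion for spanning tree partitions from one coefficient of
the star--mesh transformation, in place of a bijection built from Pr\"ufer
codes. The prime 3, which required a second induction over trees and coloured
forests, follows from a linear identity.
\end{abstract}

\tableofcontents

\section{Introduction}

All graphs below are finite and undirected; self-loops and parallel edges are
permitted. We write $G^{[r]}$ for the graph with $r$ copies of each edge of $G$.

Let $G$ be $2k$-regular and let $u$ be a vertex without self-loops. A
\emph{transition} $\tau\in\trans(u)$ is a perfect matching of the $2k$ edges at
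$u$. It determines a $2k$-regular graph $G_\tau$: delete $u$, and insert an edge
$ab$ for each pair $\{ua,ub\}$ of $\tau$.

\begin{definition}\label{def:martin}
Let $G$ be $2k$-regular with $n\geq 3$ vertices. If $G$ has a self-loop, its
\emph{Martin invariant} is $\Martin(G)=0$. Otherwise $\Martin(G)=1$ for $n=3$,
and for $n\geq 4$,
\begin{equation}\label{eq:recursion}
  \Martin(G)=\sum_{\tau\in\trans(u)}\Martin(G_\tau).
\end{equation}
\end{definition}

The recursion goes back to Martin \cite{Martin} and Las Vergnas
\cite{LasVergnas}. The invariant was defined in \cite{BouchetGhier} for $k=2$
and in \cite{PY} for all $k$. It does not depend on the choice of $u$; our
argument proves this along the way.

\subsection{Spanning trees and diagonals}

The \emph{Kirchhoff} and \emph{Symanzik} polynomials of a graph $H$ are the
following sums over its spanning trees:
\[
  \Kirch_H=\sum_T\prod_{e\in T}x_e,
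  \qquad
  \Psi_H=\sum_T\prod_{e\notin T}x_e .
\]
We denote the coefficient of a monomial $x^\mu$ in a polynomial $P$ by
$[x^\mu]P$. The first of the two results of Panzer and Yeats that we reprove
identifies $\Martin(G)$ with such a coefficient.

\begin{theorem}[{\cite[\S1.1]{PY}}]\label{thm:trees}
Let $v$ be a vertex of a $2k$-regular graph $G$ with at least 3 vertices. Then
the edges of $G\setminus v$ can be partitioned into $k$ spanning trees in
exactly $\Martin(G)$ ways.
\end{theorem}

\subsection{Residues}

For a prime $p$, let $\PointCount{\Psi_H}$ be the number of zeros of $\Psi_H$
over $\F_p$, with one coordinate for each edge. It is known
\cite{Schnetz}, \cite[Proposition-Definition~18]{BS} that
\begin{equation}\label{eq:p2}
  p^2\ \text{divides}\ \PointCount{\Psi_H}
  \quad\text{if $H$ has at least 3 vertices and at least 2 edges.}
\end{equation}
(For disconnected $H$ this is trivial, as $\Psi_H=0$.) Schnetz's
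\emph{$c_2$ invariant} at $p$ is the residue $c_2^{(p)}(H)$ of
$\PointCount{\Psi_H}/p^2$ modulo $p$. The main theorem of \cite{PY} is:

\begin{theorem}[{\cite[\S1.2 and \S6]{PY}}]\label{thm:c2}
Let $G$ be a 4-regular graph with at least 6 vertices, and let $v$ be a vertex
without self-loops. Then, for every prime $p$,
\begin{equation}\label{eq:main}
  c_2^{(p)}(G\setminus v)\equiv\frac{\Martin(G^{[p-1]})}{3p}\mod p .
\end{equation}
\end{theorem}

Explicitly, $\Martin(G^{[p-1]})\equiv 3p\,c_2^{(p)}(G\setminus v)$ holds modulo
$p^2$ if $p\neq3$, and modulo $27$ if $p=3$. The condition on $v$ is the standing
convention of \cite[\S6]{PY}, which counts points only for graphs with
$2(|V|-1)$ edges. It cannot be dropped (Remark~\ref{rem:loop}). Parallel edges
anywhere, and self-loops at other vertices, are allowed.

Since $v$ does not occur on the right of \eqref{eq:main}, the theorem implies the
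completion conjecture of Brown and Schnetz \cite[Conjecture~4]{BS} at primes. The
case $p=2$ had been proved earlier in \cite{Yeats,HuYeats}.

\subsection{Earlier work and method}

The proof in \cite{PY} has two long parts. Theorem~\ref{thm:trees} is obtained
from a bijection, based on Pr\"ufer codes, between systems of distinct
representatives and coloured matchings \cite[\S\S5.1--5.2]{PY}. A brief
calculation then gives Theorem~\ref{thm:c2} for $p\neq 3$ \cite[\S6.1]{PY}. To
reach $p=3$, the bijection is extended to forests with coloured components, and a
second induction is run, with base cases on five and six vertices
\cite[\S\S6.2--6.4]{PY}.

We replace both long parts. In Section~\ref{sec:star-mesh}, completing a square
in the Laplacian takes the place of the bijection. In Section~\ref{sec:three},
the identity \eqref{eq:mixed} takes the place of the second induction.

The steps in between are known, and we prove them again so that the argument is
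complete. Lemma~\ref{lem:count} is the three-valent vertex formula of Brown and
Schnetz \cite[\S3]{BS}, in the coefficient form used in
\cite{Yeats,HuYeats,EsipovaYeats}. Lemma~\ref{lem:expand} is the calculation of
\cite[\S6.1]{PY}, where the use of the diagonal is credited to Brown. The
divisibilities in Lemma~\ref{lem:div} appear in \cite[\S6]{PY}, and the handling
of parallel edges in Corollary~\ref{cor:coeff} comes from Crump \cite{Crump}.

The star--mesh transformation itself is classical in the theory of electrical
networks; see \cite[Lemma~3.3]{Salazar} for its form for Kirchhoff polynomials.
For $k=2$ and vertices of degree at most 3, rules of the same shape as
\eqref{eq:matchings} occur in the reduction of double groves in planar networks
\cite{GaoLamXu}, \cite[\S4]{Kogan}. We are not aware of an earlier derivation of
the Martin recursion from this transformation.

We assume only the matrix-tree theorem, Wilson's theorem, and the fact
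\eqref{eq:p2} that is needed to define $c_2$.

\section{Diagonals of graph polynomials}

\subsection{The star--mesh transformation}\label{sec:star-mesh}

Let $u$ be a vertex without self-loops in a graph $H$. Suppose that it has
$d\geq1$ edges $uu_1,\ldots,uu_d$, with variables $x_1,\ldots,x_d$; the $u_i$
need not be distinct. Form $H^*$ from $H\setminus u$ by adding an edge $u_iu_j$,
with variable $z_{ij}$, for each pair $i<j$.

\begin{lemma}\label{lem:star-mesh}
With $s=x_1+\cdots+x_d$, we have
$\Kirch_H=s\cdot\Kirch_{H^*}\big|_{z_{ij}=x_ix_j/s}$.
\end{lemma}
\begin{proof}
Attach a variable $\xi_a$ to each vertex $a$, and set one of them, other than
$\xi_u$, to zero. By the matrix-tree theorem, $\Kirch_H$ is the determinant of
the quadratic form $\sum_{e=ab}x_e(\xi_a-\xi_b)^2$. The edges at $u$ contribute
\[
  \sum_i x_i(\xi_u-\xi_{u_i})^2
  =s\Big(\xi_u-\frac1s\sum_i x_i\xi_{u_i}\Big)^2
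  +\sum_{i<j}\frac{x_ix_j}{s}(\xi_{u_i}-\xi_{u_j})^2 .
\]
A shift of $\xi_u$, which has determinant 1, therefore turns the form of $H$ into
the direct sum of $s\xi_u^2$ and the form of $H^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
For a graph $H$, put $N(H)=\big[\prod_e x_e\big]\Kirch_H^k$. This counts the
ordered partitions of the edges into $k$ spanning trees, so the claim is that
$N(G\setminus v)=k!\,\Martin(G)$.

Let $G$ have $n$ vertices. If $G$ has a self-loop, then $N(G\setminus v)=0$: a
self-loop away from $v$ lies in no tree, and a self-loop at $v$ leaves
$G\setminus v$ with more than the $k(n-2)$ edges that $k$ trees can cover. If $G$
has no self-loop and $n=3$, then $G\setminus v$ consists of $k$ parallel edges
and $N(G\setminus v)=k!$. Now let $G$ have no self-loop and $n\geq4$. We show
that, for every vertex $u\neq v$,
\begin{equation}\label{eq:N-recursion}
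  N(G\setminus v)=\sum_{\tau\in\trans(u)}N(G_\tau\setminus v).
\end{equation}

Let $d\leq 2k$ be the degree of $u$ in $H=G\setminus v$. If $d=0$, both sides
vanish, so let $d\geq1$. The polynomial $\Kirch_{H^*}^k$ has degree $k(n-3)$, and
$H\setminus u$ has $k(n-2)-d$ edges. The coefficient in $\Kirch_{H^*}^k$ of the
product of the variables of these edges is thus a homogeneous polynomial
$\sum_\nu c_\nu z^\nu$ of degree $d-k$ (zero if $d<k$). By
Lemma~\ref{lem:star-mesh},
\[
  N(H)=[x_1\cdots x_d]\;s^{2k-d}\sum_\nu c_\nu\prod_{i<j}(x_ix_j)^{\nu_{ij}} .
\]
A term contributes only if no $x_i$ is repeated in the product, that is, only if
$\nu$ is a matching of $d-k$ pairs in $\{1,\ldots,d\}$. Then $2k-d$ indices are
unmatched, and the product of their variables has coefficient $(2k-d)!$ in
$s^{2k-d}$. Moreover $c_\nu=N(H_\nu)$, where $H_\nu$ is $H\setminus u$ with the
edges $u_iu_j$ for $\{i,j\}\in\nu$ added. Hence
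\begin{equation}\label{eq:matchings}
  N(H)=(2k-d)!\sum_{\nu}N(H_\nu),
\end{equation}
summed over these matchings.

A transition at $u$ that creates no self-loop at $v$ consists of just such a
matching $\nu$, together with a bijection from the $2k-d$ unmatched edges to the
$2k-d$ edges $uv$. It has $G_\tau\setminus v=H_\nu$. So \eqref{eq:matchings} is
\eqref{eq:N-recursion}.

By induction on $n$, the number $N(G\setminus v)$ is independent of $v$, since
two choices of $v$ can be compared by applying \eqref{eq:N-recursion} at a third
vertex. Therefore $N(G\setminus v)/k!$ obeys the rules of
Definition~\ref{def:martin} for every choice of $u$.
\end{proof}

\begin{corollary}\label{cor:coeff}
Let $X$ be $2k$-regular with at least 3 vertices. Suppose that $X\setminus v$
arises from a graph $H$ by taking $\mu_e\leq k$ copies of each edge $e$. Then
\[
  k!\,\Martin(X)=\Big(\prod_e\mu_e!\Big)\cdot
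  \Big[\prod_e x_e^{k-\mu_e}\Big]\Psi_H^k .
\]
\end{corollary}
\begin{proof}
We get $\Kirch_{X\setminus v}$ from $\Kirch_H$ by substituting for $x_e$ the sum
of the variables of the copies of $e$. Thus
$N(X\setminus v)=(\prod_e\mu_e!)\,[x^\mu]\Kirch_H^k$. Finally, $k$ trees cover
$e$ exactly $\mu_e$ times if and only if their complements cover it $k-\mu_e$
times.
\end{proof}

\subsection{Divisibility}

\begin{lemma}\label{lem:div}
Let $p=r+1$ be prime, and let $X$ be $4r$-regular with $n$ vertices.
\begin{enumerate}
\item If $n\geq4$, then $p$ divides $\Martin(X)$.
\item If $n\geq5$ and $p=3$, then $9$ divides $\Martin(X)$.
\item If $n\geq6$ and $X$ has $p$ parallel edges, then
      $\Martin(X)/(3p)\equiv0\bmod p$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $X$ has no self-loops. Suppose that an automorphism of order
$p$ fixes a vertex $u$, but fixes none of the transitions at $u$ that avoid
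self-loops. Grouping \eqref{eq:recursion} into orbits, we see that
\begin{equation}\label{eq:orbits}\tag{$\ast$}
  \text{$\Martin(X)$ is $p$ times a sum of Martin invariants of graphs on
  $n-1$ vertices.}
\end{equation}
This applies whenever $X$ has $p$ parallel edges: rotate them and fix everything
else. At either end, a transition that avoids self-loops pairs each rotated edge
with a fixed one, so it is moved.

By \eqref{eq:recursion}, it suffices to prove 1.\ for $n=4$ and 2.\ for $n=5$. If
$n=4$, then $4r>3r$ forces $p$ parallel edges, and \eqref{eq:orbits} gives~1. If
$n=5$ and $p=3$, then either $X$ has 3 parallel edges or $X=K_5^{[2]}$. In the
second case, rotate three neighbours of a vertex $u$, and fix the two edges from
$u$ to the fourth. These fixed edges must be paired with rotated ones, so
\eqref{eq:orbits} holds in both cases, and 2.\ follows from~1. Claim 3.\ is
\eqref{eq:orbits} combined with 1.\ and~2.
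\end{proof}

\section{\texorpdfstring{$c_2$}{c2} invariant}

Let $G$, $v$ and $p=r+1$ be as in Theorem~\ref{thm:c2}, and let $n\geq6$ be the
number of vertices of $G$. The graph $\Gamma=G\setminus v$ has $2n-4$ edges. Fix
a neighbour $w$ of $v$. Until Section~\ref{sec:degenerate}, we assume that $w$
has no self-loop and only one edge to $v$.

\subsection{A three-valent vertex}

In $\Gamma$, the vertex $w$ has three edges, with variables $x_1,x_2,x_3$. Their
other ends $a_1,a_2,a_3$ need not be distinct. The graph $H=\Gamma\setminus w$
has $n-2$ vertices and $m=2n-7$ edges, whose variables we call $y_1,\ldots,y_m$.
Define five sums of $\prod_{e\notin F}y_e$ over spanning forests $F$ of $H$:
\begin{itemize}
\item $f_0=\Psi_H$, where $F$ is a tree;
\item $f_i$ for $i=1,2,3$, where $F$ has two trees and separates $a_i$ from the
      other two ends;
\item $f_{123}$, where $F$ has three trees and separates all three ends.
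\end{itemize}
Here $f_0$ is homogeneous of degree $n-4$, and $f_1,f_2,f_3$ of degree $n-3$;
some may be zero. Sorting the spanning trees of $\Gamma$ by their edges at $w$
gives
\begin{equation}\label{eq:Psi}
  \Psi_\Gamma=f_0(x_1x_2+x_1x_3+x_2x_3)
  +x_1(f_2+f_3)+x_2(f_1+f_3)+x_3(f_1+f_2)+f_{123}.
\end{equation}
We need the Dodgson identity \cite[Lemma~22]{BS}
\begin{equation}\label{eq:Dodgson}
  f_0f_{123}=f_1f_2+f_1f_3+f_2f_3 .
\end{equation}
It, too, follows from Lemma~\ref{lem:star-mesh}. If two ends coincide, both sides
are zero. Otherwise, invert the variables, so that the five sums have terms
$\prod_{e\in F}y_e$. They are then linear combinations of the coefficients of
$\Kirch_\Gamma$ as a polynomial in $x_1,x_2,x_3$. Eliminating a vertex other than
$w,a_1,a_2,a_3$ therefore scales all five by the same factor (an isolated vertex
makes all five zero). Dropping self-loops and adding the variables of parallel
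edges as we go, we reduce $H$ to a triangle with weights $z_1,z_2,z_3$. There the
five sums are $z_1z_2+z_1z_3+z_2z_3$, $z_1$, $z_2$, $z_3$ and $1$, and
\eqref{eq:Dodgson} is evident.

Together, \eqref{eq:Psi} and \eqref{eq:Dodgson} say that
\begin{equation}\label{eq:conic}
  f_0\Psi_\Gamma=Y_1Y_2+Y_1Y_3+Y_2Y_3,
  \qquad\text{where}\quad Y_i=f_0x_i+f_i .
\end{equation}
We will express both sides of \eqref{eq:main} through the integers
\[
  \diag{P}=(r!)^m\,[y_1^r\cdots y_m^r]\,f_0^rP,
  \qquad P\in\mathbb{Z}[y_1,\ldots,y_m].
\]

\begin{lemma}\label{lem:count}
For each $i\in\{1,2,3\}$, we have $c_2^{(p)}(\Gamma)\equiv\diag{f_i^r}\bmod p$.
\end{lemma}
\begin{proof}
By symmetry, take $i=3$. Put $A=f_2+f_3$ and $B=f_1+f_3$, so that
$AB=f_3^2+f_0f_{123}$. Write $Z(\cdots)$ for the number of common zeros in
$\F_p^m$ of the listed polynomials.

Fix $y\in\F_p^m$ and count the zeros $(x_1,x_2,x_3)$ of $\Psi_\Gamma$. If
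$f_0\neq0$, then by \eqref{eq:conic} the equation is $(Y_1+Y_3)(Y_2+Y_3)=Y_3^2$,
with $(p-1)^2+(2p-1)=p^2$ solutions. If $f_0=0$ but $A$ or $B$ is non-zero, then
\eqref{eq:Psi} defines a plane, again with $p^2$ points. If $f_0=A=B=0$, then
$f_3=f_1=f_2=0$, and there are $0$ or $p^3$ solutions. Summing over $y$,
\begin{equation}\label{eq:c2-Z}
  c_2^{(p)}(\Gamma)\equiv-Z(f_0,A,B)\mod p .
\end{equation}

Adding an edge $a_2a_3$ to $H$ gives a graph with Symanzik polynomial $tf_0+A$,
which has $p^m-Z(f_0)+pZ(f_0,A)$ zeros. By \eqref{eq:p2}, both this number and
$Z(f_0)$ are divisible by $p^2$. So $p$ divides $Z(f_0,A)$, and likewise
$Z(f_0,B)$. Since $AB=f_3^2$ wherever $f_0=0$, we obtain
\[
  Z(f_0,f_3)=Z(f_0,A)+Z(f_0,B)-Z(f_0,A,B)\equiv c_2^{(p)}(\Gamma)\mod p .
\]

Finally, $Z(f_0,f_3)\equiv\sum_{y\in\F_p^m}(1-f_0^r)(1-f_3^r)$. The sum of a
monomial over $\F_p^m$ vanishes unless all $m$ exponents are positive multiples
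of $r$. The degrees $n-4$ and $n-3$ are positive and add up to $m$, so only the
monomial $y_1^r\cdots y_m^r$ of $f_0^rf_3^r$ contributes. Its sum is
$(-1)^m\equiv(r!)^m$, by Wilson's theorem. Hence
$Z(f_0,f_3)\equiv\diag{f_3^r}$.
\end{proof}

\subsection{Primes \texorpdfstring{$p\neq3$}{other than 3}}

\begin{lemma}\label{lem:expand}
With the integers $\gamma_i=\frac{(r+i)!}{i!\,(r-i)!}$ for $0\leq i\leq r$, we
have
\[
  \Martin(G^{[r]})=\sum_{i+j+l=r}\gamma_i\gamma_j\gamma_l\,
  \diag{f_1^if_2^jf_3^l}.
\]
\end{lemma}
\begin{proof}
Corollary~\ref{cor:coeff}, with $k=2r$ and all $\mu_e=r$, states that
\[
  (2r)!\,\Martin(G^{[r]})
  =(r!)^{m+3}\,[x_1^rx_2^rx_3^r\,y_1^r\cdots y_m^r]\,\Psi_\Gamma^{2r}.
\]
If $f_0$ is the zero polynomial, then $\Psi_\Gamma^{2r}$ has degree at most $2r$
in $x_1,x_2,x_3$, and both sides of the claim vanish. Otherwise, expand the
$2r$-th power of \eqref{eq:conic}:
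\[
  f_0^{2r}\Psi_\Gamma^{2r}
  =\sum_{\substack{i+j+l=r\\ i,j,l\leq r}}
  \frac{(2r)!}{(r-i)!\,(r-j)!\,(r-l)!}\;Y_1^{r+i}Y_2^{r+j}Y_3^{r+l}.
\]
Now $[x_1^r]Y_1^{r+i}$ is $\binom{r+i}{r}f_0^rf_1^i$ for $i\geq0$ and zero for
$i<0$, and similarly for $Y_2$ and $Y_3$. Extract $[x_1^rx_2^rx_3^r]$, cancel
$f_0^{2r}$, and use $\binom{r+i}{r}/(r-i)!=\gamma_i/r!$.
\end{proof}

We have $\gamma_0=1$, while $p$ divides $\gamma_i$ for $1\leq i\leq r$, and
\[
  \gamma_r=p(p+1)\cdots(2p-2)\equiv p\,(p-2)!\equiv p\mod p^2 .
\]
Modulo $p^2$, only the three terms with a single non-zero index remain. By
Lemma~\ref{lem:count},
\[
  \Martin(G^{[r]})\equiv p\big(\diag{f_1^r}+\diag{f_2^r}+\diag{f_3^r}\big)
  \equiv 3p\,c_2^{(p)}(\Gamma)\mod p^2 .
\]
This is \eqref{eq:main} for $p\neq3$.

\subsection{The prime 3}\label{sec:three}

Let $r=2$, and abbreviate $S_i=\diag{f_i^2}$ and
$E=\diag{f_1f_2+f_1f_3+f_2f_3}=\diag{f_0f_{123}}$. As $\gamma_1=6$ and
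$\gamma_2=12$, Lemma~\ref{lem:expand} reads
\begin{equation}\label{eq:M2}
  \Martin(G^{[2]})=12(S_1+S_2+S_3)+36E .
\end{equation}

Apply to $G^{[2]}$ a transition at $w$ that creates the edges $a_1a_3$, $a_2a_3$,
$a_1v$ and $a_2v$. Call the result $X_3$, and define $X_1$ and $X_2$ by permuting
the indices. The graph $X_3\setminus v$ arises from $\Gamma$ by contracting the
third edge at $w$ and doubling the edges of $H$. The contraction sets $x_3=0$ in
\eqref{eq:Psi}, so Corollary~\ref{cor:coeff} with $k=4$ gives
\begin{align*}
  24\Martin(X_3)
  &=2^m\,[x_1^3x_2^3\,y_1^2\cdots y_m^2]
    \big(x_1x_2f_0+x_1(f_2+f_3)+x_2(f_1+f_3)+f_{123}\big)^4\\
  &=4\diag{f_0f_{123}}+12\diag{(f_2+f_3)(f_1+f_3)}
   =16E+12S_3 .
\end{align*}
By symmetry,
\begin{equation}\label{eq:mixed}
  3S_i+4E=6\Martin(X_i)\qquad\text{for } i=1,2,3 .
\end{equation}

Each $X_i$ is 8-regular with $n-1\geq5$ vertices. By Lemma~\ref{lem:div}, the
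right-hand side of \eqref{eq:mixed} is therefore divisible by $27$. It follows
that $3$ divides $E$ and that $S_1\equiv S_2\equiv S_3\bmod 9$. Then
\eqref{eq:M2} and Lemma~\ref{lem:count} yield
\[
  \Martin(G^{[2]})\equiv36S_3\equiv9S_3\equiv9\,c_2^{(3)}(\Gamma)\mod 27,
\]
which is \eqref{eq:main} for $p=3$.

\begin{example}
The exact identities \eqref{eq:M2} and \eqref{eq:mixed} do not require $n\geq6$.
For $G=K_5$, we have $f_0=y_1+y_2+y_3$ and $f_i=y_1y_2y_3/y_i$, so $S_i=8$ and
$E=48$. This gives $\Martin(K_5^{[2]})=2016$ and $\Martin(X_i)=36$, in agreement
with \cite[\S6.4]{PY}.
\end{example}

\subsection{Degenerate cases}\label{sec:degenerate}

It remains to treat a neighbour $w$ that has a self-loop or several edges to $v$.
Then $G^{[r]}$ has a self-loop or at least $2r\geq p$ parallel edges, so the
right-hand side of \eqref{eq:main} vanishes by Lemma~\ref{lem:div}.

In $\Gamma$, the vertex $w$ has at most two edges that are not self-loops. If it
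has none, then $\Psi_\Gamma=0$ has $p^{2n-4}$ zeros. If it has one such edge $e$,
then $\Psi_\Gamma=\Psi_{\Gamma/e}$ does not involve $x_e$. If it has two, $e$ and
$e'$, then $\Psi_\Gamma$ is $\Psi_{\Gamma/e}$ with $x_{e'}$ replaced by
$x_e+x_{e'}$. In the last two cases,
$\PointCount{\Psi_\Gamma}=p\PointCount{\Psi_{\Gamma/e}}$, which is divisible by
$p^3$ by \eqref{eq:p2}. Thus $c_2^{(p)}(\Gamma)\equiv0$ in every case, and
Theorem~\ref{thm:c2} is proved.\qed

\begin{remark}\label{rem:loop}
The congruence \eqref{eq:main} can fail if $v$ has a self-loop. Form $G$ from
$K_5$ by subdividing an edge with a vertex $v$ and attaching a self-loop to $v$.
Then $\Martin(G)=0$. The graph $\Gamma=G\setminus v$ has a three-valent vertex
with $H=K_4$, and \eqref{eq:c2-Z} still applies, since its proof did not use the
value of $m$. Label the edge of the triangle $a_1a_2a_3$ opposite $a_i$ by $t_i$,
and the edge from $a_i$ to the fourth vertex by $s_i$. With
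$\sigma=s_1s_2+s_1s_3+s_2s_3$,
\[
  f_0=\sigma(t_1+t_2+t_3)+\sum_{i\neq j}t_it_js_j+t_1t_2t_3,
  \qquad
  f_i=\frac{t_1t_2t_3}{t_i}\,(\sigma+t_is_i).
\]
Over $\F_2$, these four polynomials have $1$, $6$, $12$ and $8$ common zeros at
which exactly $0$, $1$, $2$ and $3$ of the $t_i$ vanish, respectively. The total
is odd, so $c_2^{(2)}(\Gamma)\equiv1\bmod 2$.
\end{remark}

\end{document}
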